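\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title{Uniqueness for degenerate nonlinear Fokker--Planck equations:\\
A proof without elliptic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Barbu and R\"ockner that the
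possibly degenerate equation $\rho_t-\Delta\beta(\rho)+\dv(Db(\rho)\rho)=0$ has
exactly one mild solution for every initial datum in $L^1(\Rd)$, $d\ge1$.
Convolution with one explicit kernel turns the stationary equation into a mean
value formula in which the drift is dominated by the averaging. Uniqueness,
contractivity, positivity and the $L^\infty$ bound follow from this formula, and
no derivative of a solution is estimated. A separate Gronwall argument gives the
uniqueness of bounded distributional solutions, with no condition at infinity,
and the weak uniqueness of the associated McKean--Vlasov SDE.
\end{abstract}

\section{Introduction}\label{s1}

The subject of this note is the nonlinear Fokker--Planck equation
\begin{equation}\label{fp}
\begin{aligned}
&\rho_t-\Delta\beta(\rho)+\dv(D(x)b(\rho)\rho)=0
   \quad\text{in }(0,\infty)\times\Rd,\\
&\rho(0,\cdot)=\rho_0,
\end{aligned}
\end{equation}
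where $d\ge1$. It governs the density $\rho(t,\cdot)$ of the law of $X(t)$ when
$X$ solves the McKean--Vlasov equation
\begin{equation}\label{mv}
dX(t)=D(X(t))\,b(\rho(t,X(t)))\,dt
+\Big(\frac{2\beta(\rho(t,X(t)))}{\rho(t,X(t))}\Big)^{1/2}dW(t).
\end{equation}
We write $b^*(r)=b(r)r$ and, up to the end of Section~\ref{s2}, assume the
following.
\begin{itemize}
\item[(i)] $\beta\in C^2(\R)$ is nondecreasing and $|\beta(r)|\le\alpha_1|r|$
for all $r\in\R$.
\item[(ii)] $D\in L^\infty(\Rd;\Rd)$, $\dv D\in L^1_\loc$ and
$(\dv D)^-\in L^\infty$.
\item[(iii)] $b\in C^1(\R)$ is bounded and nonnegative.
\item[(iv)] $|b^*(r)-b^*(\bar r)|\le\alpha_2|\beta(r)-\beta(\bar r)|$ for all
$r,\bar r\in\R$.
\end{itemize}
Here $\alpha_1,\alpha_2$ are positive constants. These are the hypotheses of
Barbu and R\"ockner \cite{BR}, less two that will not be needed: $\beta'(r)>0$
for $r\ne0$, and $\dv D\in L^m_\loc$ with $m>d/2$ when $d\ge2$.

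With derivatives taken in $\cD'(\Rd)$, let
\[
A_0(y)=-\Delta\beta(y)+\dv(Db^*(y)),\qquad
D(A_0)=\{y\in L^1;\ A_0(y)\in L^1\}.
\]

\begin{definition}\label{def}
Let $\rho_0\in L^1$. We call $\rho\in C([0,\infty);L^1)$ a \emph{mild solution}
to \eqref{fp} if it is the limit in $L^1$ as $h\to0$, uniformly on bounded time
intervals, of step functions $\rho_h(t)=\rho_h^{[t/h]}$, where
$\rho^j_h\in L^1$ and
\begin{equation}\label{euler}
\rho_h^0=\rho_0,\qquad \rho_h^{j+1}+hA_0(\rho_h^{j+1})=\rho_h^j,
\quad j=0,1,\dots
\end{equation}
Given $0<T\le\infty$ and a signed Radon measure $\rho_0$, we call $\rho$ a
\emph{distributional solution} on $(0,T)$ if
$\rho,\beta(\rho),b^*(\rho)\in L^1_\loc([0,T)\times\Rd)$ and, for all
$\varphi\in C_0^\infty([0,T)\times\Rd)$,
\begin{equation}\label{weak}
\int_0^T\!\!\int_\Rd\big(\rho\varphi_t+\beta(\rho)\Delta\varphi
+b^*(\rho)D\cdot\nabla\varphi\big)\,dx\,dt
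+\int_\Rd\varphi(0,x)\rho_0(dx)=0.
\end{equation}
\end{definition}

The operator $A_0$ is \emph{$m$-accretive} if, for every $\lambda>0$, the map
$I+\lambda A_0$ is a bijection from $D(A_0)$ onto $L^1$ whose inverse
$J_\lambda$ is nonexpansive. In that case the Crandall--Liggett theorem
(\cite{CL}; see also \cite[Chapter 4]{B}) states that, for
$\rho_0\in\overline{D(A_0)}$, the limits
\begin{equation}\label{exp}
S(t)\rho_0=\lim_{h\to0}J_h^{[t/h]}\rho_0=\lim_{n\to\infty}J_{t/n}^{\,n}\rho_0
\end{equation}
exist in $L^1$, uniformly for bounded $t$, and define a strongly continuous
semigroup of nonexpansive maps of $\overline{D(A_0)}$. This abstract theorem,
which is also the starting point of \cite{BR}, is the only result beyond basic
real and functional analysis that Section~\ref{s2} uses.

The main theorem of \cite{BR}, Theorem 2.1 there, asserts that \eqref{fp} has a
unique mild solution. Its substance is that $A_0$ is $m$-accretive on its
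\emph{maximal} domain. For $D=0$ this goes back to B\'enilan, Brezis and
Crandall \cite{BBC}; for the subsequent theory with drift, see
\cite{book,BR26}. The difficulty is that for $y\in D(A_0)$ the function
$\beta(y)$ is a priori only integrable. In \cite{BR} it is first shown to lie in
$W^{1,q}_\loc$, by means of elliptic estimates with $L^1$ data, duality, a
bootstrap and the Calder\'on--Zygmund theorem, with separate arguments according
to the dimension. The equation is then tested with a smoothed sign function. The
range condition, which builds on \cite{BR21}, is obtained by regularizing
$\beta$, $b$ and $D$ and using monotone operators and energy estimates.

Our first aim is to prove this theorem with none of these tools. We use a
compactly supported kernel $K\ge0$ such that
\[
\Delta K=P-\delta_0,\qquad |\nabla K|\le\ve P,
\]
where $P$ is a probability density. Convolution with $K$ transforms
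$-\Delta w+\dv F$ into $w-(P*w-\nabla K*F)$. If $|F|\le|w|/\ve$, the bracket
merely redistributes the mass of $w$ with nonnegative weights. This yields
Lemma~\ref{key}, from which all a priori estimates follow in every dimension at
once. Existence then requires only Banach's fixed point theorem and a
weak$^*$ limit.

Lemma~\ref{key} is an integrated form of Kato's inequality \cite{K}. Deriving
such inequalities from the positivity of an averaging operator is a classical
idea, see Brezis and Strauss \cite{BS}, and the restriction on $\ve$ is analogous
to the mesh conditions that make difference schemes monotone \cite{CM}. The
contribution here is the choice of an average that absorbs a bounded measurable
drift pointwise. The plan of the existence proof, a fixed point for Lipschitz
nonlinearities followed by approximation, is also in the spirit of \cite{BS}.
Comparison with constants and the argument for the density of $D(A_0)$ are taken
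from \cite{BR}.

Our second aim, in Sections~\ref{s3} and~\ref{s4}, is to give short proofs of
the other uniqueness theorems of \cite{BR}, namely Theorems 3.1, 4.1 and 4.3 (we
follow the numbering of the arXiv version). The proofs in \cite{BR}, and those of
their extension to non-diagonal diffusions in \cite{BLR}, develop the resolvent
method of Brezis and Crandall \cite{BC}. We use instead a weighted variant of
Ole\u{\i}nik's device of integrating in time (see \cite[Chapter 5]{V}), which
also removes the assumption that the difference of the solutions belongs to
$L^\infty(0,T;H^{-1})$. The results of \cite{BR} on differentiability in $H^{-1}$
and on $x$-dependent $\beta$ are not discussed.

\bigskip\noindent\textbf{Notation.} The norm of $L^p=L^p(\Rd)$ is $|\cdot|_p$,
and $(f,g)=\int_\Rd f\cdot g\,dx$. The set of probability densities on $\Rd$ is
$\cP$. For a vector field $F$ we put $\nabla K*F=\sum_i\partial_iK*F_i$. The
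surface measure of the unit sphere $S^{d-1}$ is $\sigma$, with $\sigma=2$ if
$d=1$. Finally,
\[
M=\alpha_2|D|_\infty,\qquad \omega=|(\dv D)^-|_\infty\,\sup_\R b .
\]

\section{Existence and uniqueness of the mild solution}\label{s2}

The following statement contains Theorem 2.1 of \cite{BR}.

\begin{theorem}\label{main}
Let $d\ge1$ and assume {\rm(i)--(iv)}. For every $\rho_0\in L^1$, equation
\eqref{fp} has exactly one mild solution $\rho(t)=S(t)\rho_0$, and $\rho$ is a
distributional solution on $(0,\infty)$. It is given by \eqref{exp} and, for
$t,s\ge0$ and $\rho_0,\bar\rho_0\in L^1$,
\begin{equation}\label{sg}
S(t+s)=S(t)S(s),\qquad |S(t)\rho_0-S(t)\bar\rho_0|_1\le|\rho_0-\bar\rho_0|_1 .
\end{equation}
Moreover, $S(t)\cP\subset\cP$, and
$|S(t)\rho_0|_\infty\le e^{\omega t}|\rho_0|_\infty$ for
$\rho_0\in L^1\cap L^\infty$.
\end{theorem}

We deduce it from the corresponding properties of the resolvent.

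\begin{proposition}\label{prop}
Under {\rm(i)--(iv)}, the operator $A_0$ is $m$-accretive and
$\overline{D(A_0)}=L^1$. We have $J_\lambda\cP\subset\cP$ for all $\lambda>0$
and, if $\lambda\omega<1$, then
$|J_\lambda f|_\infty\le(1-\lambda\omega)^{-1}|f|_\infty$ for
$f\in L^1\cap L^\infty$.
\end{proposition}

The proof consists of three lemmas. The first one is the key.

\begin{lemma}\label{key}
Let $w\in L^1_\loc$, let $F$ be a measurable vector field with $|F|\le M|w|$,
and suppose that
\begin{equation}\label{sub}
-\Delta w+\dv F\le g+c\quad\text{in }\cD'(\Rd),
\end{equation}
where $g\in L^1$ and $c\ge0$ is a constant. Let $E$ be a measurable set such
that $w\ge0$ on $E$, $w\le0$ outside $E$ and $\int_Ew\,dx<\infty$. Then
$\int_E(g+c)\,dx\ge0$.
\end{lemma}

\begin{proof}
Let $\ve>0$ with $\ve M\le1$. For $|x|<\ve$ put
\[
K(x)=\int_{|x|}^\ve\frac{1-s/\ve}{\sigma s^{d-1}}\,ds,\qquad
P(x)=\frac1{\ve\sigma|x|^{d-1}},
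\]
and let both functions vanish elsewhere. Then $0\le K\in W^{1,1}(\Rd)$ and
\begin{equation}\label{ker}
\int_\Rd P\,dx=1,\qquad\int_\Rd\nabla K\,dx=0,\qquad|\nabla K|\le\ve P .
\end{equation}
For $\psi\in C_0^\infty(\Rd)$, polar coordinates and an integration by parts in
$s$ give
\[
-(\nabla K,\nabla\psi)
=\frac1\sigma\int_{S^{d-1}}\int_0^\ve\Big(1-\frac s\ve\Big)
\frac{d}{ds}\psi(se)\,ds\,de=(P,\psi)-\psi(0),
\]
that is, $\Delta K=P-\delta_0$. Since $K$ is nonnegative and has compact support,
we may convolve \eqref{sub} with it. We obtain, for a.e.\ $x$,
\begin{equation}\label{mean}
w(x)\le\int_\Rd N(x,\xi)\,d\xi+K*(g+c)(x),
\end{equation}
where
\[
N(x,\xi)=P(x-\xi)w(\xi)-\nabla K(x-\xi)\cdot F(\xi).
\]
By \eqref{ker}, $\int_\Rd N(x,\xi)\,dx=w(\xi)$, and the second term of $N$ is no
larger in modulus than the first. Hence $N(x,\xi)\ge0$ for $\xi\in E$ and
$N(x,\xi)\le0$ for $\xi\notin E$, so that
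\[
\int_E\int_\Rd N(x,\xi)\,d\xi\,dx\le\int_\Rd\int_E N(x,\xi)\,d\xi\,dx
=\int_Ew(\xi)\,d\xi .
\]
Integrating \eqref{mean} over $E$, we conclude that $\int_EK*(g+c)\,dx\ge0$. Now
divide by $|K|_1$ and let $\ve\to0$. As $K/|K|_1$ is a probability density
supported in $\{|x|\le\ve\}$, we have $K*g/|K|_1\to g$ in $L^1$, and the lemma
follows.
\end{proof}

In the next two lemmas the smoothness required in (i) and (iii) is relaxed:
\emph{$\beta$ need only be locally Lipschitz and $b$ continuous}. This lets us
apply them to truncated coefficients.

\begin{lemma}\label{apriori}
Let $\lambda>0$, $y,\bar y\in D(A_0)$, $f=y+\lambda A_0(y)$ and
$\bar f=\bar y+\lambda A_0(\bar y)$. Then
\begin{itemize}
\item[\rm(a)] $|(y-\bar y)^+|_1\le|(f-\bar f)^+|_1$ and
$|y-\bar y|_1\le|f-\bar f|_1$;
\item[\rm(b)] $\int_\Rd y\,dx=\int_\Rd f\,dx$;
\item[\rm(c)] $|y|_\infty\le(1-\lambda\omega)^{-1}|f|_\infty$ if
$f\in L^\infty$ and $\lambda\omega<1$.
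\end{itemize}
\end{lemma}

\begin{proof}
(a) By (i) and (iv), Lemma~\ref{key} applies to
\[
w=\beta(y)-\beta(\bar y),\qquad F=D(b^*(y)-b^*(\bar y)),\qquad E=\{y>\bar y\},
\]
with $g=A_0(y)-A_0(\bar y)$ and $c=0$. It gives
$\int_E(y-\bar y)\,dx\le\int_E(f-\bar f)\,dx$, whence the first inequality. For
the second, exchange $y$ and $\bar y$ and add.

(b) Test the equation with $\psi(x/R)$, where $\psi\in C_0^\infty(\Rd)$ and
$\psi(0)=1$, and let $R\to\infty$, using that $\beta(y)$ and $Db^*(y)$ are
integrable.

(c) Take $k>0$ with $|f|_\infty\le(1-\lambda\omega)k$, and put
\[
w=\beta(y)-\beta(k),\qquad F=D(b^*(y)-b^*(k)),\qquad E=\{y>k\}.
\]
Then $E$ has finite measure, $0\le w\le\beta(y)$ on $E$ and, by (ii) and (iii),
\[
-\Delta w+\dv F=A_0(y)-b^*(k)\dv D\le A_0(y)+\omega k .
\]
Lemma~\ref{key} yields
$0\le\int_E(f-y+\lambda\omega k)\,dx\le\int_E(k-y)\,dx$, so $E$ is a null set
and $y\le k$. The same argument applies to $-y$, which solves the equation with
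data $-\beta(-r)$, $b(-r)$ and $-f$.
\end{proof}

\begin{lemma}\label{range}
For every $\lambda>0$, the map $I+\lambda A_0:D(A_0)\to L^1$ is onto.
\end{lemma}

\begin{proof}
As usual, it suffices to prove this for one value of $\lambda$. Indeed, its
inverse $J_\lambda$ is then nonexpansive by Lemma~\ref{apriori}(a). So, for
$\mu>\lambda/2$ and $f\in L^1$, the map
$y\mapsto J_\lambda\big(\frac\lambda\mu f+(1-\frac\lambda\mu)y\big)$ is a strict
contraction of $L^1$, and its fixed point solves $y+\mu A_0(y)=f$. Repeating
this, we reach every $\mu>0$.

Let $G_\ve=\int_0^\infty e^{-t}p_{\ve t}\,dt$ be the kernel of
$(I-\ve\Delta)^{-1}$, where $p_t$ is the heat kernel. We recall that
$|G_\ve|_1=1$ and $|\nabla G_\ve|_1=C_d\,\ve^{-1/2}$ with $C_d<\infty$.

\smallskip\noindent\emph{Step 1.} Suppose first that $\ell^{-1}\le\beta'\le\ell$
a.e.\ for some $\ell\ge1$, and let $\gamma$ be the inverse function of $\beta$.
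For $f\in L^1$ define $\Gamma:L^1\to L^1$ by
\[
\Gamma(u)=G_\ve*\big(u-\ell^{-1}\gamma(u)+\ell^{-1}f\big)
-\ve\,\nabla G_\ve*\big(Db^*(\gamma(u))\big).
\]
The slopes of $s\mapsto s-\ell^{-1}\gamma(s)$ lie in $[0,1-\ell^{-2}]$, and
$b^*\circ\gamma$ is $\alpha_2$-Lipschitz by (iv). Hence $\Gamma$ has Lipschitz
constant at most $1-\ell^{-2}+C_dM\sqrt\ve$, which is less than $1$ for small
$\ve$. Applying $I-\ve\Delta$ to the equation $u=\Gamma(u)$, we see that
$y=\gamma(u)$ solves $y+\ell\ve A_0(y)=f$. This proves the lemma for such
$\beta$.

\smallskip\noindent\emph{Step 2.} For general $\beta$, fix $\lambda>0$ with
$\lambda\omega<1$, and let $f\in L^1\cap L^\infty$. Choose
$k>(1-\lambda\omega)^{-1}|f|_\infty$ and put $\tau(r)=\max(-k,\min(r,k))$. The
coefficients
\[
r\mapsto\beta(\tau(r))+r/n,\qquad r\mapsto b^*(\tau(r)),
\]
taken in place of $\beta$ and $b^*$, satisfy our hypotheses with no larger
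$\omega$, and Step~1 applies to them. Let $y_n$ be the resulting solution. By
Lemma~\ref{apriori}, $|y_n|_1\le|f|_1$ and $|y_n|_\infty\le k$. So the truncation
is inactive and, with $u_n=\beta(y_n)+y_n/n$,
\begin{equation}\label{appr}
y_n-\lambda\Delta u_n+\lambda\dv(Db^*(y_n))=f.
\end{equation}
Equivalently,
\[
u_n=G_1*\big(u_n+\lambda^{-1}(f-y_n)\big)-\nabla G_1*(Db^*(y_n)).
\]
Pass to a subsequence along which $y_n$, $u_n$ and $b^*(y_n)$ converge
weakly$^*$ in $L^\infty$, and call $y$ the limit of $y_n$. Then
$|y|_1\le|f|_1$. Because $G_1$ and $\nabla G_1$ are integrable, the right-hand
side of the last formula converges at every point. Thus $\beta(y_n)$ converges
a.e.\ to a function $u$. By Fatou's lemma, $y$ lies a.e.\ between $\liminf y_n$
and $\limsup y_n$, and at both of these $\beta$ takes the value $u$. As $\beta$
is monotone, $\beta(y)=u$. By (iv), also $b^*(y_n)\to b^*(y)$ a.e. Bounded
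convergence in \eqref{appr} now gives $y+\lambda A_0(y)=f$.

\smallskip\noindent\emph{Step 3.} The range of $I+\lambda A_0$ is therefore
dense. It is also closed. Indeed, if $y_n+\lambda A_0(y_n)\to f$ in $L^1$, then
$y_n$ converges in $L^1$ to some $y$, by Lemma~\ref{apriori}(a). Since $\beta$
and $b^*$ are continuous and bounded by a multiple of $|r|$, we have
$\beta(y_n)\to\beta(y)$ and $b^*(y_n)\to b^*(y)$ in $L^1$. Hence
$y+\lambda A_0(y)=f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Lemmas~\ref{apriori}(a) and~\ref{range} show that $A_0$ is $m$-accretive.
Comparison with the zero solution in Lemma~\ref{apriori}(a) shows that
$J_\lambda$ preserves nonnegativity. Parts (b) and (c) then give the invariance
of $\cP$ and the $L^\infty$ bound. Finally, $C_0^\infty(\Rd)\subset D(A_0)$,
because $\beta\in C^2$, $b\in C^1$, $\beta(0)=b^*(0)=0$ and
$\dv D\in L^1_\loc$.
\end{proof}

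\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prop}, the only solution of \eqref{euler} is
$\rho_h^j=J_h^j\rho_0$. Hence there is at most one mild solution, and the
Crandall--Liggett theorem gives its existence together with \eqref{exp} and
\eqref{sg}. The invariance of $\cP$ and the bound
$|\rho_h(t)|_\infty\le(1-h\omega)^{-[t/h]}|\rho_0|_\infty$ pass to the limit.

It remains to verify \eqref{weak}. Summing \eqref{euler}, we get, for
$\psi\in C_0^\infty(\Rd)$,
\[
(\rho_h(t)-\rho_0,\psi)=\int_h^{[t/h]h+h}
\big[(\beta(\rho_h),\Delta\psi)+(Db^*(\rho_h),\nabla\psi)\big]\,ds .
\]
The integrand is bounded uniformly in $s$ and $h$. For each $s$,
$\beta(\rho_h(s))\to\beta(\rho(s))$ and $b^*(\rho_h(s))\to b^*(\rho(s))$ in
$L^1$, as in Step~3. Therefore
\[
(\rho(t)-\rho_0,\psi)=\int_0^t
\big[(\beta(\rho),\Delta\psi)+(Db^*(\rho),\nabla\psi)\big]\,ds .
\]
Taking $\psi=\varphi_t(t,\cdot)$, integrating over $t>0$ and using Fubini's
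theorem, we arrive at \eqref{weak}.
\end{proof}

\section{Uniqueness among distributional solutions}\label{s3}

From now on (i)--(iv) are replaced by the hypotheses of \cite[Section 3]{BR}.
\begin{itemize}
\item[(j)] $\beta\in C^1(\R)$ is nondecreasing and $\beta(0)=0$.
\item[(jj)] $D\in L^\infty(\Rd;\Rd)$.
\item[(jjj)] $b\in C^1(\R)$.
\item[(jv)] For each $k>0$ there is $\alpha(k)<\infty$ such that
$|b^*(r)-b^*(\bar r)|\le\alpha(k)|\beta(r)-\beta(\bar r)|$ whenever
$|r|,|\bar r|\le k$.
\end{itemize}
We fix $T\in(0,\infty)$ and write $Q=(0,T)\times\Rd$.

\begin{theorem}\label{dist}
Assume {\rm(j)--(jv)}, and let $y_1,y_2\in L^\infty(Q)$ be distributional
solutions to \eqref{fp} on $(0,T)$. Suppose that they have the same initial
datum, or that
\begin{equation}\label{init}
\lim_{t\to0}\ \operatorname*{ess\,sup}_{0<s<t}|(y_1(s)-y_2(s),\psi)|=0
\quad\text{for all }\psi\in C_0^\infty(\Rd).
\end{equation}
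Then $y_1=y_2$ a.e.
\end{theorem}

The proof rests on a lemma that will also serve in Section~\ref{s4}. Put
$\eta(x)=e^{-|x|}$ and $\cH=L^2(Q;\eta\,dx\,dt)$. This space contains both
$L^\infty(Q)$ and $L^2(Q)$.

\begin{lemma}\label{gron}
Let $z,w\in\cH$ and $F\in\cH^d$ satisfy, for some $C>0$,
\begin{equation}\label{coer}
(|w|+|F|)^2\le2Czw\quad\text{a.e.\ in }Q.
\end{equation}
Suppose that, for each $\psi\in C_0^\infty(\Rd)$,
\begin{equation}\label{zeq}
(z(t),\psi)=\int_0^t\big[(w,\Delta\psi)+(F,\nabla\psi)\big]\,ds
\quad\text{for a.e.\ }t\in(0,T).
\end{equation}
Then $z=0$.
\end{lemma}

\begin{proof}
Let $z_\ve,w_\ve,F_\ve$ be the convolutions in $x$ with a standard mollifier
$\theta_\ve$. Since $\eta(x+\xi)\le e^{|\xi|}\eta(x)$, these functions and their
$x$-derivatives belong to $\cH$, and they converge in $\cH$ to $z,w,F$. Define
\[
V_\ve(t)=\int_0^t(\nabla w_\ve-F_\ve)\,ds,\qquad
h_\ve(t)=\int_\Rd|V_\ve(t)|^2\eta\,dx .
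\]
Equation \eqref{zeq} with $\psi=\theta_\ve(x-\cdot)$ says that
$z_\ve=\dv V_\ve$ a.e. The function $h_\ve$ is absolutely continuous and
$h_\ve(0)=0$. For a.e.\ $t$ we have $\eta w_\ve V_\ve\in W^{1,1}(\Rd;\Rd)$, so we
may integrate by parts. As $|\nabla\eta|\le\eta$, this gives
\begin{align*}
h_\ve'&=2\int_\Rd V_\ve\cdot(\nabla w_\ve-F_\ve)\,\eta\,dx\\
&\le2\int_\Rd\big(|V_\ve|(|w_\ve|+|F_\ve|)-z_\ve w_\ve\big)\eta\,dx
\le Ch_\ve+\int_\Rd R_\ve\,\eta\,dx,
\end{align*}
where $R_\ve=C^{-1}(|w_\ve|+|F_\ve|)^2-2z_\ve w_\ve$. By \eqref{coer}, $R_\ve$
converges in $L^1(Q;\eta\,dx\,dt)$ to a nonpositive function. Gronwall's
inequality yields
\[
\sup_{[0,T]}h_\ve\le e^{CT}\int_QR_\ve^+\,\eta\,dx\,dt\longrightarrow0 .
\]
Thus $V_\ve\to0$ in $\cH^d$, and $z=\lim\dv V_\ve=0$ in $\cD'(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dist}]
The functions
\[
z=y_1-y_2,\qquad w=\beta(y_1)-\beta(y_2),\qquad F=D(b^*(y_1)-b^*(y_2))
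\]
are bounded. Let $k>0$ be a bound for $|y_1|$ and $|y_2|$, and let
$\ell=\max_{[-k,k]}\beta'$. By (j) and (jv),
\begin{equation}\label{struct}
w^2\le\ell zw,\qquad|F|\le\alpha(k)|D|_\infty|w|,
\end{equation}
which implies \eqref{coer}. Using test functions $\chi(t)\psi(x)$ in
\eqref{weak}, we find that \eqref{zeq} holds up to an additive constant, namely
the integral of $\psi$ against the difference of the initial data. This constant
is zero under either assumption, so Lemma~\ref{gron} applies.
\end{proof}

\section{The linearized equation and the McKean--Vlasov SDE}\label{s4}

For $u\in L^\infty(Q)$ put $a=\beta(u)/u$, with $a=\beta'(0)$ where $u=0$. The
linearized form of \eqref{weak} is
\begin{equation}\label{lin}
\int_Q y\,\big(\varphi_t+a\Delta\varphi+b(u)D\cdot\nabla\varphi\big)\,dx\,dt
+\int_\Rd\varphi(0,x)\rho_0(dx)=0
\end{equation}
for all $\varphi\in C_0^\infty([0,T)\times\Rd)$.

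\begin{theorem}\label{linu}
Assume {\rm(j)--(jv)} and let $u\in L^\infty(Q)$. For each signed Radon measure
$\rho_0$, equation \eqref{lin} has at most one solution $y\in\cH$.
\end{theorem}

\begin{proof}
Take $k>0$ with $|u|\le k$, and let $\ell=\max_{[-k,k]}\beta'$. Then
$0\le a\le\ell$. Hypothesis (jv) with $\bar r=0$, and continuity at $r=0$, give
$|b(u)|\le\alpha(k)a$. If $z$ is the difference of two solutions, then $w=az$ and
$F=Db(u)z$ therefore satisfy \eqref{struct} and \eqref{zeq}. By
Lemma~\ref{gron}, $z=0$.
\end{proof}

Weak uniqueness now follows, as in \cite{BR}, by the standard passage from
one-dimensional to finite-dimensional distributions (see \cite{SV} and
\cite[Lemma 2.12]{T}). We include the argument for completeness.

\begin{theorem}\label{sde}
Assume {\rm(j)--(jv)}. Let $X$ and $\widetilde X$ be weak solutions to
\eqref{mv} on $[0,T]$ with the same initial law, whose time marginals have
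densities $u,\widetilde u\in L^\infty(Q)$. Then $X$ and $\widetilde X$ have the
same law.
\end{theorem}

\begin{proof}
By It\^o's formula, $u$ and $\widetilde u$ satisfy \eqref{weak}, so
$u=\widetilde u$ a.e.\ by Theorem~\ref{dist}. Suppose that the two processes have
the same joint law at the times $0=t_0<\dots<t_n=s<T$; this is true for $n=0$.
Let $H=\prod_if_i(X(t_i))$ with Borel functions $0\le f_i\le1$. The measures
$\mathbb E[H;\,X(t)\in dx]$ are dominated by $u(t,x)\,dx$, so they have a bounded
density on $(s,T)\times\Rd$. By It\^o's formula, this density solves \eqref{lin}
on $(s,T)$ with initial datum $\mathbb E[H;\,X(s)\in dx]$. The same holds for
$\widetilde X$, with the same initial datum. By Theorem~\ref{linu}, the two
families of measures agree for a.e.\ $t\in(s,T)$, and hence for all $t\in[s,T]$
by the continuity of paths. So the joint laws at $t_0,\dots,t_n,t$ agree. By
induction, all finite-dimensional distributions coincide.
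\end{proof}

\end{document}
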